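\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Critical edge behavior in unitary random matrix ensembles
by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Its, Kuijlaars and \"Ostensson proved that the eigenvalue correlation kernel
of the ensemble $Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$,
$\alpha>-1/2$, has a universal double scaling limit when the origin is a
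regular soft edge. We give a short proof that uses neither Riemann-Hilbert
problems nor asymptotics of orthogonal polynomials. The rescaled spaces of
weighted polynomials are shown to converge to an explicit space of entire
functions, and the limiting kernel is the reproducing kernel of that space.
The argument rests on two applications of Cauchy's formula, and it is the same
for any number of intervals in the limiting spectrum. From the limiting space
we also construct a solution of the Painlev\'e XXXIV model Riemann-Hilbert
problem, and we recover the known formula for the kernel.
\end{abstract}

\noindent
{\em 2020 Mathematics Subject Classification}: 60B20, 42C05, 46E22, 34M50

\section{Introduction and statement of results}

\subsection{Unitary random matrix models}

Let $\alpha>-1/2$, and let $V$ be a real analytic function on $\R$ with
\begin{equation}\label{growth}
 V(x)/\log(1+x^2)\to+\infty \qquad\text{as } x\to\pm\infty .
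\end{equation}
Under the probability measure
$Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$ on $n\times n$ Hermitian
matrices, the eigenvalues form a determinantal process \cite{Deift}. Its kernel is
\begin{equation}\label{CD}
 K_{n,N}(x,y)=|xy|^{\alpha}e^{-N(V(x)+V(y))/2}
 \sum_{j=0}^{n-1}p_{j,N}(x)p_{j,N}(y),
\end{equation}
where the $p_{j,N}$ are the orthonormal polynomials of the weight
$|x|^{2\alpha}e^{-NV(x)}$.

For $t>0$ let $\mu_t$ be the probability measure on $\R$ that minimizes
\[
 \iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)+\frac1t\int V\,d\mu .
\]
The density $\rho_V$ of $\mu_1$ is the limiting mean density of eigenvalues.
It is called \emph{regular} if it has no zeros inside its support, has
square root zeros at all endpoints, and the Euler-Lagrange inequality
(see \eqref{EL} below) is strict off the support.

At a regular endpoint and for $\alpha=0$ the local limit of \eqref{CD} is the
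Airy kernel \cite{DKMVZ}. Its, Kuijlaars and \"Ostensson \cite{IKO} found the
limit for all $\alpha>-1/2$ when the endpoint is the origin. We reprove their
theorem, with a description of the limit that involves no special functions.
Put
\[
 h(\zeta)=\tfrac23\Re\zeta^{3/2},\qquad w(x)=|x|^{2\alpha},\qquad
 \|f\|^2=\int_\R|f|^2w\,dx .
\]
Powers are principal, and $h=0$ on $(-\infty,0]$, so that $h$ is continuous on
$\C$. For $s\in\R$ let $\HH_{\alpha,s}$ be the space of entire functions $f$
such that
\begin{equation}\label{Hdef}
 \|f\|<\infty \quad\text{and}\quad
 |f(\zeta)|\le C(1+|\zeta|)^p\,e^{-h(\zeta+s)}\ \text{ on }\C
 \quad\text{for some } C,p .
\end{equation}

\begin{theorem}\label{thm1}
For every $\alpha>-1/2$ and $s\in\R$ there is a unique real function
$k_{\alpha,s}$ on $\R^2$ such that $k_{\alpha,s}(\cdot,y)\in\HH_{\alpha,s}$ and
\begin{equation}\label{repr}
 f(y)=\int_\R f(x)\,k_{\alpha,s}(x,y)\,w(x)\,dx
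 \qquad\text{for all } f\in\HH_{\alpha,s},\ y\in\R .
\end{equation}
It is symmetric and extends to an entire function on $\C^2$. Put
$K^{edge}_\alpha(x,y;s)=|xy|^\alpha k_{\alpha,s}(x,y)$.

Suppose that $\rho_V$ is regular and that $0$ is a right endpoint of its
support, with $\rho_V(x)\sim\frac{c_1}{\pi}|x|^{1/2}$ as $x\to0-$. Then there
is a constant $c_2=c_{2,V}>0$ with the following property. If
$n,N\to\infty$ and $n^{2/3}(n/N-1)\to L\in\R$, then
\begin{equation}\label{limit}
 \frac1{(c_1n)^{2/3}}\,
 K_{n,N}\Big(\frac{x}{(c_1n)^{2/3}},\frac{y}{(c_1n)^{2/3}}\Big)
 \to K_\alpha^{edge}(x,y;s),\qquad s=-c_2L .
\end{equation}
After division by $|xy|^\alpha$ the convergence is uniform on compact subsets
of $\R^2$.
\end{theorem}

This contains the main result of \cite{IKO}, which is Theorem 1.1 there. For
$\alpha<0$ the factor $|xy|^\alpha$ is infinite when $xy=0$, and at such
points \eqref{limit} is understood after the division.

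\subsection{The model RH problem}

In \cite{IKO} the limit is expressed through a Riemann-Hilbert (RH) problem
for the Painlev\'e XXXIV equation. We do not need this problem for
Theorem \ref{thm1}, but we shall derive that expression too.

Let $\Sigma_1,\dots,\Sigma_4$ be the rays $\arg\zeta=0$, $2\pi/3$, $\pi$,
$-2\pi/3$, each oriented from left to right. Let $\Omega_j$ be the open sector
that follows $\Sigma_j$ in the counterclockwise direction. We write
$\sigma_3=\operatorname{diag}(1,-1)$,
\[
 \theta(\zeta)=\tfrac23\zeta^{3/2}+s\zeta^{1/2},\qquad
 \Lambda(\zeta)=\zeta^{-\sigma_3/4}\frac1{\sqrt2}
 \begin{pmatrix}1&i\\ i&1\end{pmatrix},
\]
\[
 v_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
 v_2=\begin{pmatrix}1&0\\e^{2\pi i\alpha}&1\end{pmatrix},\quad
 v_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 v_4=\begin{pmatrix}1&0\\e^{-2\pi i\alpha}&1\end{pmatrix}.
\]

\paragraph{Riemann-Hilbert problem for $\Psi$}
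\begin{enumerate}
\item[(a)] $\Psi$ is a $2\times2$ matrix function, analytic in each $\Omega_j$
 and continuous up to its boundary away from $0$.
\item[(b)] $\Psi_+=\Psi_-v_j$ on $\Sigma_j$, where $+$ denotes the left side.
\item[(c)] $\Psi=\Lambda\,(I+O(\zeta^{-1/2}))\,e^{-\theta\sigma_3}$ as
 $\zeta\to\infty$.
\item[(d)] As $\zeta\to0$, all entries of $\Psi$ are $O(|\zeta|^{-|\alpha|})$,
 and in $\Omega_1\cup\Omega_4$ the first column is $O(|\zeta|^{\alpha})$.
\end{enumerate}

The next result is Theorem 1.2 of \cite{IKO}.

\begin{theorem}\label{thm2}
This problem has a solution for every $\alpha>-1/2$ and $s\in\R$. Given any
solution, let $(\psi_1,\psi_2)^T$ equal $\Psi_+(x)(1,0)^T$ for $x>0$ and
$\Psi_+(x)e^{-\pi i\alpha\sigma_3}(1,1)^T$ for $x<0$. Then
\begin{equation}\label{intform}
 K_\alpha^{edge}(x,y;s)=
 \frac{\psi_2(x)\psi_1(y)-\psi_1(x)\psi_2(y)}{2\pi i(x-y)} .
\end{equation}
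\end{theorem}

\subsection{Earlier work and the idea of the proof}

The proof in \cite{IKO} first solves the model problem, by means of a vanishing
lemma, Carlson's theorem and Fredholm theory. It then carries out a Deift-Zhou
steepest descent analysis with one global and two local parametrices. The
details are given for a single interval; several intervals require theta
functions. The later extensions known to us, by Wu, Xu and Zhao \cite{WXZ} and
by Bothner and Shepherd \cite{BS}, also use steepest descent. Claeys and Silva
\cite{CS} avoid it for bounded microscopic deformations of a weight, starting
from the known limit of the undeformed ensemble.

We use only that $K_{n,N}$ is the kernel of an orthogonal projection onto a
space of weighted polynomials, and we prove that these spaces converge to
$\HH_{\alpha,s}$. There are two things to show.
\begin{itemize}
\item Limits of weighted polynomials of bounded norm belong to $\HH_{\alpha,s}$.
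 This follows from Cauchy's formula on the complement of the support.
\item A dense set of functions in $\HH_{\alpha,s}$ are norm limits of weighted
 polynomials. We cut such a function off and correct it by one explicit
 integral. The error is smaller than every power of $n$, so crude estimates
 suffice.
\end{itemize}
The case $\alpha=0$ is not assumed. Apart from classical analysis, the only
input is the description of $\mu_t$ recalled in Subsection \ref{ss:eq}, which
is also an input in \cite{IKO}.

The tools have a history. The use of normal families and reproducing kernels
for universality is due to Lubinsky \cite{Lub}. The closest work in this
direction is that of Levin and Lubinsky \cite{LL}, who reduce Airy
universality to ratio asymptotics of Christoffel functions; see \cite{ELW} for
a more recent approach through de Branges spaces. The two requirements above
are those of Mosco convergence \cite{Mosco}, and convergence of projections was
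used for classical ensembles in \cite{Bor}. Cutting off and solving a
$\bar\partial$-equation is the peak section method for Bergman kernels
\cite{Tian,AHM}. In place of H\"ormander's estimate we use a polynomial that
discretizes the equilibrium measure, a familiar device in weighted
approximation \cite{Totik}. The functions $(\zeta-y)k_{\alpha,s}(\zeta,y)$ in
Section \ref{sec3} are suggested by de Branges' theory \cite{dB}.

\subsection{Overview of the rest of the paper}

Section \ref{sec2} contains the whole proof of Theorem \ref{thm1}. In Section
\ref{sec3} we deduce Theorem \ref{thm2}. Section \ref{sec4} discusses special
values of $\alpha$ and the scope of the method.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Fix $V$ and a sequence of pairs $(n,N)$ as in the theorem, and put
\[
 t=n/N,\qquad \lambda=(c_1n)^{2/3},\qquad r=n^{-1/2}.
\]
Note that $\lambda r$ is of order $n^{1/6}$. Throughout, $n$ is large, and
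$C,c$ denote positive constants independent of $n$. We write $O(n^{-\infty})$
for a quantity that is $O(n^{-p})$ for every $p$.

Two properties of $h$ will be used. It is locally Lipschitz, with
$|\nabla h|=|\zeta|^{1/2}$. Moreover
\begin{equation}\label{mono}
 \partial_s h(\zeta+s)=\Re(\zeta+s)^{1/2}
 \quad\text{is nonnegative and nondecreasing in } s .
\end{equation}

\subsection{Equilibrium measures}\label{ss:eq}

We recall three standard facts.

First, there is a constant $l_t$ such that
$g_t(z)=\int\log(z-x)\,d\mu_t(x)+l_t/2$ satisfies
\begin{equation}\label{EL}
 2\Re g_t\le V/t \quad\text{on }\R,\qquad
 \text{with equality on } \operatorname{supp}\mu_t ;
\end{equation}
see \cite{Deift}.

Second, since $\rho_V$ is regular, for $t$ near $1$ the support of $\mu_t$
consists of a fixed number $\nu$ of disjoint intervals. Their endpoints are real
analytic in $t$, and the right endpoints have positive derivative
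\cite[Theorem 1.3(iii) and Lemma 8.1]{KM}.

Third, let $R_t$ be the monic polynomial with simple zeros at these endpoints,
and let $R_t^{1/2}\sim z^\nu$ be analytic off the support. Near the support,
\begin{equation}\label{Ht}
 \frac{V'}t-2g_t'=R_t^{1/2}H_t,\qquad
 H_t(z)=\frac1{2\pi i\,t}\oint\frac{V'(\xi)\,d\xi}{R_t^{1/2}(\xi)(\xi-z)},
\end{equation}
where the contour surrounds $z$ and the support, and $\mu_t$ has density
$|R_t^{1/2}H_t|/2\pi$ on its support \cite{DKMVZ}. In particular the supports,
the densities and the constants $l_t$ are uniformly bounded for $t$ near $1$.

Let $b_t$ be the right endpoint with $b_1=0$. Define
\[
 c_2=c_1^{2/3}\,\frac{db_t}{dt}\Big|_{t=1}>0,\qquad
 s_n=-\lambda b_t,\qquad \Phi_n=n\Re g_t .
\]
Then $s_n\to s=-c_2L$. Integrating \eqref{Ht} from $b_t$ gives
\[
 \Re\Big(\frac{V(z)}{2t}-g_t(z)\Big)
 =\tfrac23\Re\big[(z-b_t)^{3/2}\kappa(t,z)\big],
\]
with $\kappa$ analytic near $(1,0)$. The behavior of $\rho_V$ at $0$ gives
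$\kappa(1,0)=\pm c_1$, and the sign is $+$ by \eqref{EL}. For $|z|\le2r$ we have
$\kappa=c_1+O(r)$ and $z-b_t=O(r)$. Since $nr^{5/2}=n^{-1/4}$, it follows that
\begin{equation}\label{local}
 \tfrac N2\Re V(z)-\Phi_n(z)=h(\lambda z+s_n)+O(n^{-1/4}),
 \qquad |z|\le 2r .
\end{equation}
By \eqref{EL} we have $2\Phi_n\le NV$ on $\R$. By \eqref{growth} we have
$2\Phi_n(x)-NV(x)\le-n\log|x|$ outside a fixed interval. Hence
\begin{equation}\label{tail}
 \int_\R e^{2\Phi_n-NV}w\,dx\le C .
\end{equation}

\subsection{An upper bound for weighted polynomials}

Let $\PP_n$ be the space of functions
\begin{equation}\label{Pn}
 f(\zeta)=\lambda^{-\alpha-1/2}P(\zeta/\lambda)\,e^{-NV(\zeta/\lambda)/2},
 \qquad P \text{ a polynomial of degree}<n .
\end{equation}
They are defined on $\R$ and analytic for $|\zeta|\le2\lambda r$, and
$\|f\|^2=\int|P|^2e^{-NV}w\,dx$. The reproducing kernel $k_n$ of $\PP_n$
therefore satisfies
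\begin{equation}\label{kn}
 |xy|^\alpha k_n(x,y)=\lambda^{-1}K_{n,N}(x/\lambda,y/\lambda).
\end{equation}

\begin{lemma}\label{lem:upper}
For all $f\in\PP_n$,
\begin{align}
 |f(\zeta)|&\le C\|f\|\,|\zeta|^{-\alpha}|\Im\zeta|^{-1/2}e^{-h(\zeta+s_n)},
 &&|\zeta|\le2\lambda r,\ \zeta\notin\R,\label{up1}\\
 |f(\zeta)|&\le C\|f\|\,(1+|\zeta|)^{|\alpha|+1}e^{-h(\zeta+s_n)},
 &&|\zeta|\le\lambda r .\label{up2}
\end{align}
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_\nu$ be the intervals of $\operatorname{supp}\mu_t$, except
that the one ending at $b_t$ is prolonged to $0$ if $b_t<0$. Their union $I$
contains $0$. By \eqref{EL} and \eqref{local}, $\Phi_n\ge NV/2-C$ on $I$.
Let $J_j$ map the exterior of $I_j$ conformally onto the exterior of the unit
disc, with $J_j(\infty)=\infty$. With $P$ as in \eqref{Pn}, consider
\[
 G(z)=P(z)\,z^\alpha e^{-ng_t(z)}\prod_{j=1}^\nu J_j(z)^{-\gamma_j},
 \qquad z\in\C\setminus I .
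\]
Continuation around $I_j$ multiplies $z^\alpha e^{-ng_t}$ by a constant of
modulus one, and multiplies the product by $e^{-2\pi i\gamma_j}$. So we can
choose $\gamma_j\in[|\alpha|,|\alpha|+1)$ for which $G$ is single-valued.

We have $G(z)=O(1/z)$ at infinity. The boundary values $G_\pm$ are continuous
on $I\setminus\{0\}$, and $G(z)=O(|z|^\alpha)$ at $0$. Since $|J_j|\ge1$, we have
$|G_\pm|\le C|P||x|^\alpha e^{-NV/2}$ on $I$. Cauchy's formula and the
Cauchy-Schwarz inequality give
\[
 |G(z)|=\Big|\frac1{2\pi i}\int_I\frac{G_+(x)-G_-(x)}{x-z}\,dx\Big|
 \le C\|f\|\,|\Im z|^{-1/2}.
\]
The $J_j$ are uniformly bounded near $0$. Putting $z=\zeta/\lambda$ and using
\eqref{local}, we obtain \eqref{up1}.

For \eqref{up2}, bound $\log|f(\zeta)|$ by the mean of $\log|f(\xi)|$ over the
circle $|\xi-\zeta|=\delta:=(1+|\zeta|)^{-1/2}$, and insert \eqref{up1}. On this
circle $h(\xi+s_n)=h(\zeta+s_n)+O(1)$. The factor $|\xi|^{-\alpha}$ is at most
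$|\Im\xi|^{-\alpha}$ if $\alpha\ge0$, and at most $(1+|\zeta|)^{|\alpha|}$ if
$\alpha<0$. Finally, the mean of $\log|\Im\xi|$ is at least $\log(\delta/2)$,
by Jensen's formula. This gives \eqref{up2}.
\end{proof}

\subsection{A dense class of functions}

Let $\DD_s$ be the set of entire functions $f$ for which there is an $s'>s$ with
\begin{equation}\label{Ddef}
 |f(\zeta)|\le C_p(1+|\zeta|)^{-p}e^{-h(\zeta+s')}
 \quad\text{on }\C,\quad\text{for every } p .
\end{equation}
By \eqref{mono}, $\DD_s\subset\HH_{\alpha,s}$.

\begin{lemma}\label{lem:dense}
Every $f\in\HH_{\alpha,s}$ is a limit, pointwise and in norm, of functions in
$\DD_s$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth even probability density supported in $[-1,1]$. For
$0<\varepsilon<1$ put
\[
 f_\varepsilon(\zeta)=f(\zeta+2\varepsilon)
 \int\varphi(u)\,e^{\varepsilon u\omega}\,du,
 \qquad \omega=(\zeta+s+\varepsilon)^{1/2}.
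\]
The integral is even in $\omega$, so $f_\varepsilon$ is entire. The integral
is bounded by $e^{\varepsilon\Re\omega}$, and after integration by parts also by
$C_{p,\varepsilon}|\omega|^{-p}e^{\varepsilon\Re\omega}$ for every $p$. By
\eqref{mono},
\[
 h(\zeta+s+2\varepsilon)-\varepsilon\Re\omega\ge h(\zeta+s+\varepsilon).
\]
Hence $f_\varepsilon\in\DD_s$, with $s'=s+\varepsilon$.

Clearly $f_\varepsilon\to f$ locally uniformly as $\varepsilon\to0$. For
$x>0$ we have $|f_\varepsilon(x)|\le C(1+x)^pe^{-h(x+s)}$, with $C$ and $p$
independent of $\varepsilon$. For $x<-s-1$ we have
$|f_\varepsilon(x)|\le|f(x+2\varepsilon)|$. So both tails of
$\int|f_\varepsilon|^2w\,dx$ are small uniformly in $\varepsilon$, and
$\|f_\varepsilon-f\|\to0$.
\end{proof}

\subsection{Approximation by weighted polynomials}

\begin{lemma}\label{lem:approx}
For every $f\in\DD_s$ there are $f_n\in\PP_n$ such that $f_n\to f$ pointwise
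on $\R$ and in norm.
\end{lemma}

\begin{proof}
\textbf{Step 1: A polynomial of size $e^{\Phi_n}$.}
Choose $x_1<\dots<x_n$ in the support of $\mu_t$ with
$\mu_t((-\infty,x_j])=j/n$, and put $Q(z)=e^{nl_t/2}\prod_j(z-x_j)$. We claim that
\begin{equation}\label{Q}
 |Q|\le Cn^6e^{\Phi_n}\ \text{ on }\R,\qquad
 |Q(z)|\ge cn^{-6}e^{\Phi_n(z)}\ \text{ if }\min_j|z-x_j|\ge n^{-2}.
\end{equation}
The function $D(x)=\#\{j:x_j\le x\}-n\mu_t((-\infty,x])$ is bounded by $1$ and
vanishes outside a fixed interval. Integration by parts gives
\[
 \big|\log|Q(z)|-\Phi_n(z)\big|=\Big|\Re\int\frac{D(x)}{z-x}\,dx\Big|
 \le6\log n+C\qquad\text{if }|\Im z|\ge n^{-3}.
\]
For a general $z$ apply this at $z'=z\pm in^{-3}$, with the sign that moves
$z$ away from $\R$. If $z$ is real, then $|Q(z)|\le|Q(z')|$, and
$\Phi_n(z')\le\Phi_n(z)+Cn^{-2}$ because $\mu_t$ has bounded density. If
$\min_j|z-x_j|\ge n^{-2}$, then $|Q(z')|\le(1+1/n)^n|Q(z)|$ and
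$\Phi_n(z')\ge\Phi_n(z)$. This proves \eqref{Q}.

\medskip\noindent
\textbf{Step 2: Cutting off.}
Divide $r<|z|<2r$ into $n+1$ open annuli of equal width. One of them contains
no $x_j$. Let $\chi$ be a smooth radial function that decreases from $1$ to
$0$ across the middle third of this annulus, with $|\bar\partial\chi|\le Cn^2$.
The lower bound in \eqref{Q} holds on the support of $\bar\partial\chi$. Put
\[
 F(z)=\lambda^{\alpha+1/2}f(\lambda z)\,e^{NV(z)/2},\qquad |z|\le2r .
\]
For large $n$ we have $s_n<s'$. So \eqref{Ddef}, \eqref{local} and \eqref{mono}
give $|F|=O(n^{-\infty})e^{\Phi_n}$ on $r\le|z|\le2r$, because there
$|\lambda z|\ge cn^{1/6}$. Hence $F\bar\partial\chi/Q$ is smooth, compactly
supported, and uniformly $O(n^{-\infty})$.

\medskip\noindent
\textbf{Step 3: Correction.}
With $d^2\xi$ denoting area measure, define
\[
 P(z)=\chi(z)F(z)-\frac{Q(z)}\pi\int_\C
 \frac{F(\xi)\,\bar\partial\chi(\xi)}{Q(\xi)}\,\frac{d^2\xi}{z-\xi}.
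\]
Since $1/(\pi z)$ is a fundamental solution of $\bar\partial$, we have
$\bar\partial P=0$. Also $P(z)=O(z^{n-1})$ at infinity. Thus $P$ is a polynomial
of degree less than $n$. The integral is $O(n^{-\infty})$ uniformly in $z$, so
$|P-\chi F|=O(n^{-\infty})e^{\Phi_n}$ on $\R$ by \eqref{Q}. The function
$f_n\in\PP_n$ that corresponds to $P$ therefore satisfies
\[
 f_n(x)=\chi(x/\lambda)f(x)
 +O(n^{-\infty})\,e^{\Phi_n(x/\lambda)-NV(x/\lambda)/2},
\]
uniformly for $x\in\R$. The first term tends to $f$ pointwise and in norm. The
second tends to $0$ pointwise by \eqref{EL}, and in norm by \eqref{tail}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm1}}

Write $k_n(\zeta,\eta)=\sum_je_j(\zeta)e_j(\eta)$, where the $e_j$ form an
orthonormal basis of $\PP_n$ and are real on $\R$. By \eqref{up2},
$\sum_j|e_j(\zeta)|^2$ is bounded on compact subsets of $\C$, uniformly in $n$.
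So $(k_n)$ is a normal family on $\C^2$, and $\|k_n(\cdot,y)\|^2=k_n(y,y)$ is
bounded for each real $y$.

Let $k$ be the limit of a subsequence. It is entire, symmetric, and real on
$\R^2$. Fix $y\in\R$. By \eqref{up2} and Fatou's lemma,
$k(\cdot,y)\in\HH_{\alpha,s}$. Along the subsequence, $k_n(\cdot,y)$ is bounded
in $L^2(w\,dx)$ and converges pointwise, so it converges weakly to $k(\cdot,y)$.
For $f\in\DD_s$ and $f_n$ as in Lemma \ref{lem:approx} we get
\[
 f(y)=\lim f_n(y)=\lim\int f_n(x)k_n(x,y)w(x)\,dx
 =\int f(x)k(x,y)w(x)\,dx .
\]
By Lemma \ref{lem:dense} this holds for all $f\in\HH_{\alpha,s}$, which is
\eqref{repr}.

There is at most one such kernel. Indeed, for fixed $y$ the difference of two
of them is an element of $\HH_{\alpha,s}$ orthogonal to itself. Hence the whole
sequence $k_n$ converges locally uniformly to $k=k_{\alpha,s}$, which depends
only on $\alpha$ and $s$. By \eqref{kn} this is \eqref{limit}. Every real $s$
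arises in this way, for instance from $V(x)=2(x+1)^2$ and a suitable $L$, so
$k_{\alpha,s}$ exists for all $s$. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We write $k=k_{\alpha,s}$ and $\HH=\HH_{\alpha,s}$, and we note two consequences
of Section \ref{sec2}. The space $\HH$ is invariant under
$f\mapsto\overline{f(\bar\zeta)}$, so Lemma \ref{lem:dense} gives
\begin{equation}\label{annih}
 f_0\in\HH \ \text{ and }\ \int ff_0\,w\,dx=0\ \text{ for all }f\in\DD_s
 \quad\Longrightarrow\quad f_0=0 .
\end{equation}
Also, passing to the limit in \eqref{up1}, we have for real $y$
\begin{equation}\label{kbound}
 |k(\zeta,y)|\le C_y|\zeta|^{-\alpha}|\Im\zeta|^{-1/2}e^{-h(\zeta+s)} .
\end{equation}
We shall use that $\Re\theta(\zeta)=h(\zeta+s)+O(1)$ on $\C$, and that
$\Re\theta$ is bounded above on $\Omega_2\cup\Omega_3$.

\subsection{Reduction to a jump on the real line}

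Let $W=I$ in $\Omega_1\cup\Omega_4$, $W=v_2^{-1}$ in $\Omega_2$, and $W=v_4$ in
$\Omega_3$. Write
\begin{equation}\label{AB}
 \Psi=(A,B)\,\zeta^{\alpha\sigma_3}W .
\end{equation}
Here $A$ and $B$ are columns; they are scalars when we consider a single row of
$\Psi$. Since
$v_4v_3v_2=\left(\begin{smallmatrix}e^{2\pi i\alpha}&1\\
0&e^{-2\pi i\alpha}\end{smallmatrix}\right)$,
conditions (a), (b) and (d) together are equivalent to
\begin{equation}\label{jump}
\begin{gathered}
 A\text{ is entire},\qquad B\text{ is analytic in }\C\setminus\R,\\
 B_+-B_-=wA\ \text{ on }\R\setminus\{0\},\qquad
 B=O(1+|\zeta|^{2\alpha})\ \text{ at }0,
\end{gathered}
\end{equation}
with continuous boundary values $B_\pm$ on $\R\setminus\{0\}$. (Given (d), the
isolated singularity of $A$ at $0$ is at most a pole, and $A$ is bounded near
$0$ in $\Omega_1$.) If we put $(\phi_1,\phi_2)=\Psi e^{\theta\sigma_3}$, then
\begin{equation}\label{phi}
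 \phi_2=B\zeta^{-\alpha}e^{-\theta},\qquad
 \phi_1=A\zeta^\alpha e^\theta+W_{21}e^{2\theta}\phi_2,
\end{equation}
and $W_{21}e^{2\theta}$ is bounded.

\subsection{Identification of the kernel}

Let $\Psi$ be any solution. By (c) and \eqref{phi},
\begin{equation}\label{ABgrowth}
 A=O(|\zeta|^{1/4-\alpha}e^{-\Re\theta}),\qquad
 B=O(|\zeta|^{1/4+\alpha}e^{\Re\theta})\qquad\text{as }\zeta\to\infty .
\end{equation}
The function $\det(A,B)=\det\Psi$ is entire by \eqref{jump}, since
$2\alpha>-1$. It tends to $1$ at infinity, so it equals $1$. From \eqref{AB} we
find $(\psi_1,\psi_2)^T=|x|^\alpha A(x)$ for both signs of $x$. Thus the right
side of \eqref{intform} is $|xy|^\alpha\tilde k(x,y)$, where
\[
 \tilde k(x,y)=\frac{\det(A(y),A(x))}{2\pi i(x-y)} .
\]
By \eqref{ABgrowth}, $\tilde k(\cdot,y)\in\HH$.

Let $f\in\DD_s$ and $y\notin\R$. The function $f(\zeta)\det(A(y),B(\zeta))$
decays rapidly at infinity, so Cauchy's formula gives
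\[
 \int f(x)\tilde k(x,y)w(x)\,dx
 =\frac1{2\pi i}\int\frac{f(x)\det(A(y),B_+(x)-B_-(x))}{x-y}\,dx=f(y).
\]
By continuity the two ends are equal for real $y$ as well. Now \eqref{repr} and
\eqref{annih} show that $\tilde k=k$, which is \eqref{intform}.

\subsection{Existence of a solution}

We build the rows of $\Psi$ from $k$. Fix $y\in\R$ and let
$A(\zeta)=(\zeta-y)k(\zeta,y)$. By \eqref{repr},
\begin{equation}\label{orth}
 \int fA\,w\,dx=0\qquad\text{whenever } f\in\HH \text{ and }\zeta f\in\HH .
\end{equation}

\paragraph{Step 1: Construction of $B$.}
The Airy function satisfies
\[
 c(1+|z|)^{-1/4}e^{-h(z)}\le|\Ai(z)|+|\Ai'(z)|\le C(1+|z|)^{1/4}e^{-h(z)},
 \qquad z\in\C .
\]
The upper bound is classical \cite[\S9.7]{DLMF}. It implies the lower bound,
because the Wronskian of $\Ai(z)$ and $\Ai(e^{\mp2\pi i/3}z)$ is a nonzero
constant and $h(e^{\mp2\pi i/3}z)=-h(z)$ for $\pm\Im z\ge0$.

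Fix an integer $d>\alpha+2$. Divide each of $\Ai(\zeta+s)$ and $\Ai'(\zeta+s)$
by a polynomial of degree $d$ that removes $d$ of its zeros. We obtain entire
functions $f_1,f_2$ with $f_j,\zeta f_j\in\HH$ and
\begin{equation}\label{f12}
 |f_1(\zeta)|+|f_2(\zeta)|\ge c(1+|\zeta|)^{-d-1/4}e^{-\Re\theta(\zeta)} .
\end{equation}
Put
\[
 T_j(\zeta)=\frac1{2\pi i}\int_\R\frac{f_j(x)A(x)w(x)}{x-\zeta}\,dx .
\]
Applying \eqref{orth} to
$x\mapsto(f_2(\zeta)f_1(x)-f_1(\zeta)f_2(x))/(x-\zeta)$ gives
$f_2T_1=f_1T_2$. So we may define $B=T_1/f_1=T_2/f_2$.

The density of $T_j$ is integrable, and it is $w$ times an entire function. The
Plemelj formula and the standard estimate of a Cauchy integral at a power
singularity \cite{Mus}, together with \eqref{f12}, show that \eqref{jump} holds.
The density and its derivative grow at most polynomially on $\R$, by
\eqref{Hdef} and Cauchy's estimate on discs of radius $(1+|x|)^{-1/2}$. Hence
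$T_j$ grows at most polynomially, uniformly up to $\R$. By \eqref{f12}, so does
$Be^{-\theta}$.

\paragraph{Step 2: Behavior at infinity.}
Define a row $\Psi$ by \eqref{AB}, and let
$m=\Psi e^{\theta\sigma_3}\Lambda^{-1}$. By \eqref{phi}, $m$ grows at most
polynomially. It has no jump on $\Sigma_3$, where $\Lambda_+=\Lambda_-v_3$ and
$\theta_+=-\theta_-$. On the other rays $m_+-m_-$ equals
\[
 (0,\,A\zeta^\alpha e^{-\theta})\Lambda^{-1}\ \text{ on }\Sigma_1,\qquad
 (e^{\pm2\pi i\alpha}B\zeta^{-\alpha}e^{\theta},\,0)\Lambda^{-1}
 \ \text{ on }\Sigma_2,\Sigma_4 .
\]
Each of these functions is analytic and exponentially decaying in a narrow
sector around its ray. So the Cauchy integral of $m_+-m_-$ over the parts of
the rays in $|\zeta|\ge1$ is $O(1/\zeta)$, uniformly in $\arg\zeta$. Subtracting
it from $m$ leaves a function that is analytic for $|\zeta|>1$ and has at most a
pole at infinity. Therefore
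\[
 m=\Pi+O(1/\zeta)
\]
for a row $\Pi$ of polynomials. On the positive imaginary axis, \eqref{phi} and
\eqref{kbound} give
\[
 \tfrac1{\sqrt2}\big(m_1\zeta^{-1/4}+im_2\zeta^{1/4}\big)=\phi_1
 =A\zeta^\alpha e^\theta=O(|\zeta|^{1/2}).
\]
The powers of $\zeta$ that come from $\Pi_1$ and from $\Pi_2$ are distinct and
cannot cancel. Hence $\Pi$ is constant.

\paragraph{Step 3: Normalization.}
Since $\HH\ne\{0\}$, there is a real $y_1$ with $k(y_1,y_1)>0$. Choose a real
$y_2\neq y_1$ so close to it that $k(y_1,y_2)\ne0$. The functions
$A_j=(\zeta-y_j)k(\zeta,y_j)$ are linearly independent, since $A_j$ vanishes at
$y_j$ and not at the other point. Steps 1 and 2 are linear in $A$, so they
define a linear map $A\mapsto\Pi$ from the span of $A_1,A_2$ to $\C^2$.

This map is injective. Indeed, if $\Pi=0$, then $\phi_1$ and $\phi_2$ are
$O(|\zeta|^{-3/4})$. By \eqref{phi} so is $A\zeta^\alpha e^\theta$, and hence
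$A\in\HH$. Then $A=0$ by \eqref{orth} and \eqref{annih}.

Consequently there are rows with $\Pi=(1,0)$ and $\Pi=(0,1)$. The matrix formed
by them satisfies (a), (b) and (d), and
$\Psi=(I+O(1/\zeta))\Lambda e^{-\theta\sigma_3}$. This implies (c), because
$\Lambda^{-1}O(1/\zeta)\Lambda=O(\zeta^{-1/2})$. Theorem \ref{thm2} is
proved. \qed

\section{Concluding remarks}\label{sec4}

\subsection{The case $\alpha=0$}

For $\alpha=0$ the model problem is solved by the usual Airy parametrix, for
which $\psi_1=\sqrt{2\pi}\Ai(x+s)$ and $\psi_2=-i\sqrt{2\pi}\Ai'(x+s)$. Theorem
\ref{thm2} then gives
\[
 k_{0,s}(x,y)=\frac{\Ai(x+s)\Ai'(y+s)-\Ai'(x+s)\Ai(y+s)}{x-y}.
\]
So the argument includes a proof of Airy universality for regular real analytic
external fields.

\subsection{From $\alpha$ to $\alpha+1$}

Multiplication by $\zeta$ is an isometry of $\HH_{\alpha+1,s}$ onto the space of
those $f\in\HH_{\alpha,s}$ that vanish at $0$. Since $k_{\alpha,s}(0,0)>0$ by
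\eqref{f12}, we obtain
\[
 xy\,k_{\alpha+1,s}(x,y)=k_{\alpha,s}(x,y)
 -\frac{k_{\alpha,s}(x,0)\,k_{\alpha,s}(0,y)}{k_{\alpha,s}(0,0)} .
\]
For $\alpha=0$ this is the formula found in \cite[Section 4.2]{IKO} by a
Schlesinger transformation, up to a factor $\operatorname{sgn}(xy)$ that does
not affect correlation functions.

\subsection{Scope of the method}

The proof of Theorem \ref{thm1} uses compactness and gives no rate of
convergence. We have also not reproved Theorems 1.3 and 1.4 of \cite{IKO},
which derive the Painlev\'e XXXIV equation and its linear system from the model
problem. They are not used above, and by Theorem \ref{thm2} they apply to the
kernel constructed here.

\end{document}
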